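\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,algorithmic,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}

\title{Covering convex hulls by apartments in the affine building of $SL_d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the number of apartments needed, in the worst case, to cover the convex hull of $s\geq 3$ vertices in the affine building of $SL_d$ over a discretely valued field. This number lies between $C/12$ and $\min(d,s)\,C$, where $C=\frac1{d+s}\binom{d+s}{d}$, and it has order $C$ whenever $s$ or $d/s$ is bounded. For fixed $s$ it has order $d^{s-1}$, and for fixed $d$ it is asymptotic to $s^{d-1}/d!$. The previous upper bound was $2^d(d!)^{s-3}$.
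\end{abstract}

\maketitle

\section{Introduction}

The affine building $\mathcal B_d$ of $SL_d(K)$, for $K$ a discretely valued field, is a union of Euclidean subcomplexes called apartments. Inside one apartment all lattices are diagonal in a common basis, and computing with them amounts to computing with integer vectors. Two vertices always share an apartment, while three need not. Kashyap, Kaveh, Manon, and Tsvelikhovskiy \cite{KKMT} showed that a finite set of vertices lies in an apartment as soon as each of its subsets of size at most $d+1$ does.

We study how many apartments are needed to cover the convex hull of $s$ vertices. These hulls were introduced by Faltings \cite{F} and appear in the theory of Mustafin varieties \cite{CHSW}. Joswig, Sturmfels, and Yu \cite{JSY} identified them with tropical polytopes. To compute those polytopes, Zhang \cite{Z} gave an algorithm that covers a hull by at most $(d!)^{s-2}$ apartments, and refined the bound to $2^d(d!)^{s-3}$ for $s\geq3$. We know of no better bound in the literature. Write $\alpha(d,s)$ for the number of apartments needed in the worst case. We show that it is governed by the rational Catalan number
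\[
C(d,s)=\frac1{d+s}\binom{d+s}{d}.
\]
For every $K$ and all $d\geq2$, $s\geq3$, we prove (Theorems \ref{upper} and \ref{lower}) that
\begin{equation}\label{main}
\frac1{12}\,C(d,s)\ \leq\ \alpha(d,s)\ \leq\ \binom{d+s-2}{s-1}\ \leq\ \min(d,s)\,C(d,s).
\end{equation}
Thus $\alpha(d,s)=\Theta(d^{s-1})$ for each fixed $s\geq3$. For convex triangles, in particular, the true order is $d^2$ rather than $2^d$. We then remove the factor $\min(d,s)$ when there are many lattices (Theorems \ref{asymptotic} and \ref{linear}). For fixed $\varepsilon,\lambda>0$ and $s\to\infty$,
\begin{align*}
\alpha(d,s)&=(1+o(1))\,C(d,s)&&\text{uniformly for } d\leq s^{1/2-\varepsilon},\\
\alpha(d,s)&=\Theta\bigl(C(d,s)\bigr)&&\text{uniformly for } d\leq\lambda s.
\end{align*}
Hence $\alpha(d,s)\sim s^{d-1}/d!$ for each fixed $d$. The order of magnitude remains undetermined only when $s$ and $d/s$ both tend to infinity. There \eqref{main} gives it to within a factor $12s$.

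The paper is organized as follows. Section \ref{prelim} fixes notation. In Section \ref{frames} we attach an apartment to each composition of $d$ into $s$ parts, and obtain an algorithm achieving the upper bound in \eqref{main}. In Section \ref{hard} we construct convex hulls that need many apartments. In Section \ref{many} we show that most of the compositions can be discarded when $s$ is large.

\section{Preliminaries}\label{prelim}

\subsection{Convex hulls}

Let $K$ be a field with a surjective valuation $\val:K\to\Z\cup\{\infty\}$, valuation ring $R$, and uniformizer $\pi$. The residue field is arbitrary, and $d\geq2$ throughout. A \emph{lattice} is the $R$-span of a basis of $K^d$. The vertices of $\mathcal B_d$ are the classes $[\Lambda]$ of lattices up to scaling.

If $A$ is an invertible matrix with columns $v_1,\dots,v_d$, the \emph{apartment} $[A]$ consists of the classes of the lattices $\bigoplus_l R\pi^{u_l}v_l$ with $u\in\Z^d$. Sum and intersection correspond to the coordinatewise minimum and maximum of the vectors $u$. These lattices are therefore closed under both operations, and they satisfy the distributive law
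\begin{equation}\label{dist}
U\cap(U'+U'')=(U\cap U')+(U\cap U'').
\end{equation}

\begin{definition}
Given lattices $\Lambda_1,\dots,\Lambda_s$ and $a\in\Z^s$, put
\[
L_a=\pi^{a_1}\Lambda_1\cap\dots\cap\pi^{a_s}\Lambda_s.
\]
The \emph{convex hull} $\conv(\Lambda_1,\dots,\Lambda_s)$ is the set of all classes $[L_a]$. We let $\alpha(d,s)$ be the least integer such that every convex hull of $s$ lattices in $K^d$ lies in a union of that many apartments.
\end{definition}

This is the convex hull of \cite{Z}, called the min-convex hull in \cite{JSY}. The number $\alpha(d,s)$ might depend on $K$, but none of our estimates do.

The dual $\Lambda^*$ of a lattice consists of the row vectors $f$ with $f\Lambda\subseteq R$. If the columns of $M$ are a basis of $\Lambda$, then the rows of $M^{-1}$ are a basis of $\Lambda^*$. Duality exchanges intersections and sums, so
\[
L_a^*=\pi^{-a_1}\Lambda_1^*+\dots+\pi^{-a_s}\Lambda_s^*.
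\]
We call $a$ \emph{tight} if $L_a\not\subseteq\pi^{a_i+1}\Lambda_i$ for every $i$, or equivalently if $\pi^{-a_i}\Lambda_i^*\not\subseteq\pi L_a^*$ for every $i$. We can make any $a$ tight without changing $L_a$, by raising each $a_i$ as far as the inclusion $L_a\subseteq\pi^{a_i}\Lambda_i$ allows.

\subsection{Compositions}

Let $\N=\{0,1,\dots\}$ and $[s]=\{1,\dots,s\}$. We write $e_1,\dots,e_s$ for the unit vectors, $\one$ for their sum, and $\vee$ for the coordinatewise maximum. For a vector $m$ of nonnegative integers, $|m|$ is its coordinate sum, $\supp(m)$ is its support, and $Z(m)=\{i:m_i=0\}$. Put $D_r=\{m\in\N^s:|m|=r\}$. Abbreviating $C=C(d,s)$, we have
\begin{equation}\label{counts}
|D_d|=sC,\qquad |D_{d-1}|=\binom{d+s-2}{s-1}=\frac{ds}{d+s-1}\,C\leq\min(d,s)\,C.
\end{equation}

We use Chernoff's bound in the following form: a binomial random variable of mean $\mu$ is less than $\mu/2$ with probability at most $e^{-\mu/8}$.

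\begin{lemma}\label{zeros}
Suppose $d\leq\lambda s$, and put $\delta=1/(2\lambda+1)$. If $I\subseteq[s]$ and $|I|\leq s/2$, then the proportion of $m\in D_d$ with $|Z(m)\cap I|<\delta|I|/2$ is at most $e^{-\delta|I|/8}$.
\end{lemma}

\begin{proof}
By symmetry we may take $I$ to be an initial segment. Choose $m$ uniformly and let $i\leq s/2$. Conditionally on $m_1,\dots,m_{i-1}$, with sum $d-d'$, the probability that $m_i=0$ is $(s-i)/(d'+s-i)\geq\delta$. So $|Z(m)\cap I|$ stochastically dominates a binomial variable of mean $\delta|I|$.
\end{proof}

\section{Minimal frames}\label{frames}

In this section we turn the covering problem into a problem about subsets of $D_d$. Fix invertible matrices $M_1,\dots,M_s$ whose columns are bases of lattices $\Lambda_1,\dots,\Lambda_s$.

\begin{definition}
A \emph{frame} is a $d\times d$ matrix $F$ whose rows $f_1,\dots,f_d$ are assigned colors $c_1,\dots,c_d\in[s]$ such that $f_l\in\Lambda_{c_l}^*$. Its \emph{type} is $e_{c_1}+\dots+e_{c_d}\in D_d$. Let $h(m)$ be the least value of $\val\det F$ over frames of type $m$, and call the frames attaining it \emph{minimal}. For $a\in\Z^s$, let $P(a)$ be the set of $m\in D_d$ minimizing $h(m)-m\cdot a$.
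\end{definition}

Each $\Lambda_i^*$ spans the space of row vectors, so there are invertible frames of every type. By multilinearity, the minimum $h(m)$ is attained by a frame made of rows of the matrices $M_i^{-1}$. We fix one such minimal frame $F_m$ for every $m$. Up to sign, $h$ is the determinantal valuation studied by Le and O'Dorney \cite{LO}, applied to the dual lattices. For $s=3$ it is the function that appears in Kamnitzer's work on hives \cite{K}.

\begin{algorithm}[Apartments from minimal frames]\label{algo}
\leavevmode
\begin{algorithmic}[1]
\REQUIRE invertible matrices $M_1,\dots,M_s$ representing $\Lambda_1,\dots,\Lambda_s$
\ENSURE a set $\mathcal A$ of apartments covering $\conv(\Lambda_1,\dots,\Lambda_s)$
\STATE $\mathcal A\gets\emptyset$
\FORALL{$m\in D_d$ with $m_1\geq1$}
\STATE $F_m\gets$ a matrix made of $m_i$ rows of $M_i^{-1}$ for each $i$, with $\val\det F_m$ least possible
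\STATE $\mathcal A\gets\mathcal A\cup\{[F_m^{-1}]\}$
\ENDFOR
\RETURN $\mathcal A$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{basis}
Let $F$ be a frame of type $m$. The vectors $\pi^{-a_{c_l}}f_l$ form a basis of $L_a^*$ if and only if $F$ is minimal and $m\in P(a)$. In that case $[L_a]\in[F^{-1}]$.
\end{lemma}

\begin{proof}
Let $\nu$ be the valuation of the determinant of a basis of $L_a^*$. The given vectors lie in $L_a^*$, so $\val\det F-m\cdot a\geq\nu$, with equality exactly when they form a basis. By Nakayama's lemma, the generating set $\bigcup_i\pi^{-a_i}\Lambda_i^*$ contains a basis of $L_a^*$, so equality holds for some frame. Hence $\nu=\min_m(h(m)-m\cdot a)$, and the first claim follows. The dual basis consists of multiples of the columns of $F^{-1}$, which gives the second.
\end{proof}

\begin{corollary}\label{hitting}
If $H\subseteq D_d$ meets $P(a)$ for every tight $a$, then the apartments $[F_m^{-1}]$ with $m\in H$ cover $\conv(\Lambda_1,\dots,\Lambda_s)$.\qed
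\end{corollary}

To find small sets $H$, we show that $P(a)$ contains a subset with a product structure.

\begin{definition}
Let $B_1,\dots,B_d$ be nonempty sets, not necessarily disjoint, whose union is $[s]$. The \emph{box} with \emph{blocks} $B_1,\dots,B_d$ is
\[
\{e_{j_1}+\dots+e_{j_d}: j_l\in B_l\}\subseteq D_d.
\]
Its \emph{defect} is the sum of $|B_l|-1$ over all blocks except one of largest size.
\end{definition}

Let $a$ be tight, let $m\in P(a)$, and let $F_m$ have rows $f_l$ and colors $c_l$. Expand the elements of $\Lambda_j^*$ in the basis $f_1,\dots,f_d$, and let $\sigma_{jl}$ be the least valuation of a coefficient of $f_l$ that occurs. These integers depend on $m$ but not on $a$. Define $\kappa:Z(m)\to[d]$ by
\begin{equation}\label{kappa}
\kappa(j)=\text{the least $l$ minimizing }\sigma_{jl}+a_{c_l}.
\end{equation}
Let $Q(m,a)$ be the box with blocks $B_l=\{c_l\}\cup\kappa^{-1}(l)$. It has exactly $\prod_l|B_l|$ elements, since the coordinates indexed by $Z(m)$ determine the choice made in each block.

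\begin{lemma}\label{exchange}
If $a$ is tight and $m\in P(a)$, then $Q(m,a)\subseteq P(a)$. In particular, for each $j\in Z(m)$ there is $i\in\supp(m)$ with $m+e_j-e_i\in P(a)$.
\end{lemma}

\begin{proof}
The vectors $f_l'=\pi^{-a_{c_l}}f_l$ form a basis of $L_a^*$. The least valuation of a coefficient of $f_l'$ in an element of $\pi^{-a_j}\Lambda_j^*$ is $\sigma_{jl}+a_{c_l}-a_j$. By tightness, the minimum of these numbers over $l$ is zero. So for $j\in Z(m)$ there is $\phi_j\in\pi^{-a_j}\Lambda_j^*$ whose coefficient of $f_l'$ is a unit for $l=\kappa(j)$ and lies in $\pi R$ for $l<\kappa(j)$.

Given $j_l\in B_l$ for each $l$, replace $f_l'$ by $\phi_{j_l}$ whenever $j_l\neq c_l$. Modulo $\pi$, the change of basis is triangular with nonzero diagonal, so we again have a basis of $L_a^*$. It comes from a frame of type $\sum_le_{j_l}$, and this type lies in $P(a)$ by Lemma \ref{basis}.
\end{proof}

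\begin{theorem}\label{upper}
Algorithm \ref{algo} returns at most $\binom{d+s-2}{s-1}$ apartments, and they cover $\conv(\Lambda_1,\dots,\Lambda_s)$. Each can be computed with a number of arithmetic operations and evaluations of $\val$ that is polynomial in $d$ and $s$.
\end{theorem}

\begin{proof}
By Lemma \ref{exchange}, if $a$ is tight then $P(a)$ has an element with $m_1\geq1$. So Corollary \ref{hitting} applies to $H=e_1+D_{d-1}$, whose size is given by \eqref{counts}.

For step 3 we use Murota's algorithm \cite{M}. Given two valuated matroids on a common ground set, each with its own evaluation oracle and one known basis, it finds a common basis maximizing the sum of the valuations in strongly polynomial time. Our ground set consists of the $ds$ rows of the matrices $M_i^{-1}$. The first valuated matroid is $-\val\det$ \cite{DW}. The second is the partition matroid prescribed by $m$, with the zero valuation.
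\end{proof}

\section{Constructing hulls that need many apartments}\label{hard}

In this section we prove the lower bound in \eqref{main}. We send $s$ lattices to infinity in the directions of $s$ flags, so that points of their convex hull degenerate to flags as well. The distributive law then limits how many of these points can share an apartment.

\subsection{Limits of lattices}

A sequence of lattices $L^T$ \emph{converges} to a subspace $U\subseteq K^d$ if, for every lattice $\Lambda$,
\[
U\cap\Lambda\ \subseteq\ L^T\ \subseteq\ U+\Lambda\qquad\text{for all large }T.
\]
The limit is unique, because it is the set of vectors that lie in $L^T$ for all large $T$.

\begin{lemma}\label{limits}
If $L_1^T\to U_1$ and $L_2^T\to U_2$, then $L_1^T+L_2^T\to U_1+U_2$ and $L_1^T\cap L_2^T\to U_1\cap U_2$.
\end{lemma}

\begin{proof}
Let $\Lambda_0$ be the $R$-span of a basis in which $U_1$ and $U_2$ are coordinate subspaces. Every lattice lies between two multiples of $\Lambda_0$, so it suffices to test convergence on the lattices $\Lambda=\pi^n\Lambda_0$ with $n\in\Z$. For these we have
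\[
(U_1+U_2)\cap\Lambda=(U_1\cap\Lambda)+(U_2\cap\Lambda),\qquad
(U_1+\Lambda)\cap(U_2+\Lambda)=(U_1\cap U_2)+\Lambda,
\]
and both claims follow.
\end{proof}

Call a family of subspaces \emph{distributive} if it is closed under sum and intersection and satisfies \eqref{dist}. Distinct lines in a distributive family are linearly independent. Indeed, if $\ell\subseteq\ell_1+\dots+\ell_r$, then $\ell=\sum_i(\ell\cap\ell_i)$, so $\ell$ is one of the $\ell_i$.

Identify $K^d$ with the polynomials in $K[z]$ of degree less than $d$. Since $K$ is infinite, we can fix distinct $z_1,\dots,z_s\in K$. For $b\in\N^s$, let $V_b$ be the subspace of polynomials divisible by $\prod_i(z-z_i)^{b_i}$. Then
\[
V_b\cap V_{b'}=V_{b\vee b'},\qquad \dim V_b=\max(d-|b|,0).
\]
The spaces $V_b$ with $b\in D_{d-1}$ are distinct lines. Such line arrangements were studied for generic flags by Ardila and Billey \cite{AB}.

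Choose integer \emph{weights} $x_i(0)<\dots<x_i(d-1)$ for each $i\in[s]$. For $a\in(\Q\setminus\Z)^s$, define $b(a)\in\N^s$ by $b(a)_i=|\{j:x_i(j)<a_i\}|$. To any $a\in\Q^s$ we attach the flag
\[
\mathcal F(a)=\{V_{b(a+t\one)}: t\in\Q,\ a+t\one\in(\Q\setminus\Z)^s\}.
\]

\begin{lemma}\label{transfer}
Fix weights and a finite family $(a^n)_{n\in\mathcal N}$ in $\Q^s$. There are a subset $\mathcal N'\subseteq\mathcal N$ with $|\mathcal N'|\geq|\mathcal N|/\alpha(d,s)$ and a distributive family that contains $\mathcal F(a^n)$ for all $n\in\mathcal N'$.
\end{lemma}

\begin{proof}
Let $T$ run through the factorials, and consider the lattices
\[
\Lambda_i^T=\bigoplus_{j=0}^{d-1}R\,\pi^{-Tx_i(j)}(z-z_i)^j,\qquad
L^T(a)=\bigcap_{i=1}^s\pi^{Ta_i}\Lambda_i^T.
\]
For fixed $a\in\Q^s$ and large $T$, the lattice $L^T(a)$ is defined and represents a vertex of $\conv(\Lambda_1^T,\dots,\Lambda_s^T)$. If no $a_i$ is an integer, then $\pi^{Ta_i}\Lambda_i^T$ converges to the span of the $(z-z_i)^j$ with $x_i(j)>a_i$. In that case $L^T(a)\to V_{b(a)}$ by Lemma \ref{limits}.

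For each large $T$, some apartment $[A^T]$ contains $[L^T(a^n)]$ for at least $|\mathcal N|/\alpha(d,s)$ indices $n$. Pass to a subsequence along which this set of indices is a fixed set $\mathcal N'$. Let $\mathcal D$ be the family of all limits of sequences $L^T$ with $[L^T]\in[A^T]$. It is distributive by \eqref{dist}, Lemma \ref{limits}, and the uniqueness of limits. It contains $\mathcal F(a^n)$ for $n\in\mathcal N'$, because $L^T(a+t\one)=\pi^{Tt}L^T(a)$.
\end{proof}

\begin{corollary}\label{lines}
We have $\alpha(d,s)\geq\frac1d|D_{d-1}|=\frac{s}{d+s-1}\,C(d,s)$.
\end{corollary}

\begin{proof}
Take $x_i(j)=j$ and $a^g=g-\frac12\one$ for $g\in D_{d-1}$. Then $\mathcal F(a^g)$ contains the line $V_g$. A distributive family contains at most $d$ lines, so Lemma \ref{transfer} gives the claim.
\end{proof}

\subsection{Paired weights}

For fixed $s$, Corollary \ref{lines} only gives the order $d^{s-2}$. We gain a further factor of order $d$ by choosing flags of which at most $s$, rather than $d$, fit in one distributive family. The obstruction lies in a four-dimensional subspace.

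\begin{lemma}\label{exit}
Let $s\geq3$ and $n\in D_{d-4}$. Let $\mathcal D$ be a distributive family, and suppose that the set $\mathcal T=\{v\in\N^s:V_{n+v}\in\mathcal D\}$ contains $0$, $e_1$, $e_1+e_2$, and $e_1+e_2+e_3$. Call $i\in[s]$ an \emph{exit} of $n$ if $e_i\in\mathcal T$ and, in case $i\leq3$, also $2e_i\in\mathcal T$. Then $n$ has at most one exit.
\end{lemma}

\begin{proof}
The set $\mathcal T$ is closed under $\vee$. Suppose that $i\neq j$ are exits. Let $r$ be the largest element of $\{1,2,3\}\setminus\{i,j\}$, and put $v=e_1+e_2+e_3-e_r$. This vector is the maximum of $\sum_{l<r}e_l$ and the $e_l$ with $r<l\leq3$. Each such $l$ is an exit, so $v\in\mathcal T$.

Now $v+e_i$ equals $v\vee2e_i$ if $i\leq3$, and $v\vee e_i$ otherwise. Thus $v+e_i\in\mathcal T$, and likewise $v+e_j\in\mathcal T$. Also $v+e_r\in\mathcal T$ by hypothesis. So $\mathcal D$ contains three distinct lines in the plane $V_{n+v}$, which is impossible.
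\end{proof}

\begin{prop}\label{paired}
Let $s\geq3$, $d\geq4$, and $\epsilon_1,\epsilon_2,\epsilon_3\in\{0,1\}$. Put
\[
\mathcal N=\{n\in D_{d-4}: n_i\equiv\epsilon_i \ (\mathrm{mod}\ 2)\text{ for }i=1,2,3\}.
\]
Then $\alpha(d,s)\geq|\mathcal N|/s$.
\end{prop}

\begin{proof}
Let $q_i(j)=\lfloor(j-\epsilon_i)/2\rfloor$ for $i\leq3$, and $q_i(j)=j$ for $i>3$. We use the weights and points
\[
x_i(j)=(3d)^i\,q_i(j)+j,\qquad a^n_i=x_i(n_i)-\frac{i}{s+1}\quad(n\in\mathcal N).
\]
The weights of the first three flags come in pairs, in the sense that $x_i(n_i+1)=x_i(n_i)+1$ for $i\leq3$ and $n\in\mathcal N$. Take the subset $\mathcal N'$ and the distributive family $\mathcal D$ from Lemma \ref{transfer}. It suffices to show that $|\mathcal N'|\leq s$.

For $0\leq r\leq3$ and $t=(r+\frac12)/(s+1)$, we have $b(a^n+t\one)=n+\sum_{l\leq r}e_l$. So every $n\in\mathcal N'$ satisfies the hypothesis of Lemma \ref{exit}.

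Let $n,n'\in\mathcal N'$ be distinct, and let $i$ be the largest index with $n_i'>n_i$. We claim that $i$ is an exit of $n$. By the parity condition, $q_i(n_i')>q_i(n_i)$, so
\[
x_i(n_i')-x_i(n_i)\geq(3d)^i.
\]
The difference $x_l(n_l')-x_l(n_l)$ is at most $0$ for $l>i$, and at most $2d(3d)^{i-1}$ for $l<i$. In both cases it is at most $(3d)^i-4$.

Given a rational $\theta\in(0,2)$, define $t$ by $a^{n'}_i+t=x_i(n_i)+\theta$. Then $t<3-(3d)^i$, and hence $a^{n'}_l+t<x_l(n_l)$ for every $l\neq i$. For all but finitely many $\theta$, the vector $b=b(a^{n'}+t\one)$ is defined. It satisfies $V_b\in\mathcal D$ and $b_l\leq n_l$ for $l\neq i$. If $\theta<1$, then $b\vee n=n+e_i$. If $\theta>1$ and $i\leq3$, then the pairing gives $b\vee n=n+2e_i$. Since $V_{b\vee n}=V_b\cap V_n\in\mathcal D$, the claim follows.

We may assume $|\mathcal N'|\geq2$. By the claim and Lemma \ref{exit}, each $n\in\mathcal N'$ has a unique exit $i(n)$, and $n'_{i(n)}>n_{i(n)}$ for every other $n'\in\mathcal N'$. So each element of $\mathcal N'$ is the unique minimizer of some coordinate on $\mathcal N'$. Therefore $|\mathcal N'|\leq s$.
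\end{proof}

\begin{theorem}\label{lower}
For all $d\geq2$ and $s\geq3$, we have $\alpha(d,s)\geq C(d,s)/12$.
\end{theorem}

\begin{proof}
If $d+s-1\leq12s$, this follows from Corollary \ref{lines}. Otherwise $d>11s$, and we apply Proposition \ref{paired} to the largest of the eight parity classes:
\[
\alpha(d,s)\geq\frac{|D_{d-4}|}{8s}
=\frac C8\prod_{u=0}^{3}\Bigl(1-\frac{s-1}{d+s-1-u}\Bigr)
\geq\frac C8\Bigl(\frac{11}{12}\Bigr)^4>\frac C{12}.\qedhere
\]
\end{proof}

\begin{corollary}
For fixed $s\geq3$, we have $\alpha(d,s)=\Theta(d^{s-1})$. For convex triangles and $d\geq4$,
\[
\frac1{12}\binom{d-2}{2}\leq\alpha(d,3)\leq\binom{d+1}{2}.
\]
\end{corollary}

\begin{proof}
The first claim follows from Theorems \ref{upper} and \ref{lower}, since $C(d,s)\sim d^{s-1}/s!$. When $s=3$, the $\binom{d-2}2$ elements of $D_{d-4}$ fall into at most four parity classes. Proposition \ref{paired} and Theorem \ref{upper} then give the second.
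\end{proof}

The hypothesis $s\geq3$ is necessary, because $\alpha(d,2)=1$.

\section{Convex hulls of many lattices}\label{many}

Suppose now that $d\leq\lambda s$ for a fixed $\lambda>0$, and put $\delta=1/(2\lambda+1)$. A typical $m\in D_d$ then has many zeros, so the boxes of Lemma \ref{exchange} are large. We use this to find a set $H$ for Corollary \ref{hitting} with density $O(1/s)$ in $D_d$. We fix the lattices $\Lambda_1,\dots,\Lambda_s$; no constant or threshold below depends on them, on $d$, or on $K$.

\subsection{Boxes of large defect}

We first dispose of the boxes of large defect at negligible cost.

\begin{lemma}\label{thick}
Fix $0<\eta\leq1/4$. For large $s$ there is $H_0\subseteq D_d$ with $|H_0|\leq3s^{-\eta/2}C$ such that, for every tight $a$, the set $P(a)$ meets $H_0$ or contains a box of defect at most $s^\eta$.
\end{lemma}

\begin{proof}
Let $G$ contain each element of $D_d$ independently with probability $p=s^{-1-\eta/2}$. Fix $m$ with $\zeta:=|Z(m)|\geq\delta s/5$. Consider the boxes $Q(m,a)$ of defect greater than $s^\eta$, where $a$ ranges over the tight vectors with $m\in P(a)$. We bound the probability that $G$ misses one of them.

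Such a box is determined by the map $\kappa$ of \eqref{kappa}. Suppose that $\kappa$ takes exactly $u$ values. It is determined by its image together with the sets
\[
\{j\in Z(m):\sigma_{jl}-\sigma_{jl'}\leq a_{c_{l'}}-a_{c_l}\}
\]
for $l<l'$ in the image. As $a$ varies, each of these sets runs through a chain, so it has at most $s+1$ values. For large $s$ there are thus at most $d^u(s+1)^{u^2}\leq s^{4u^2}$ such maps.

The box has $q=\prod_l(1+|\kappa^{-1}(l)|)\geq2^u$ elements. Moreover, the fibers of $\kappa$ can be split into two groups, of total sizes at least $\zeta/3$ and at least $\min(\zeta/3,s^\eta)$. To see this, take a largest fiber as the first group if it has size at least $\zeta/3$. Otherwise, add fibers to the first group until its size first reaches $\zeta/3$. Since $q$ is at least the product of the two totals, $q\geq\delta s^{1+\eta}/15$ for large $s$. Combining the two bounds on $q$ gives
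\[
pq\ \geq\ p\,\Bigl(\frac{\delta s^{1+\eta}}{15}\Bigr)^{1-\eta/4}2^{\eta u/4}
\ \geq\ \frac{\delta}{15}\,s^{\eta/8}\,2^{\eta u/4}.
\]
For large $s$ this is at least $7u^2\ln s$ for all $u\geq1$. A given box is missed with probability at most $e^{-pq}$. So $G$ misses one of our boxes with probability at most $\sum_{u\geq1}s^{-3u^2}\leq s^{-2}$.

Let $H_0$ consist of $G$, all $m$ for which such a miss occurs, and all $m$ with $|Z(m)|<\delta s/5$. Given a tight $a$, pick $m\in P(a)$. Then $m\in H_0$, or $Q(m,a)$ meets $G$, or $Q(m,a)$ has defect at most $s^\eta$. So $H_0$ has the required property by Lemma \ref{exchange}. By Lemma \ref{zeros}, its expected size is at most
\[
\bigl(p+s^{-2}+e^{-\delta\lfloor s/2\rfloor/8}\bigr)\,sC\ \leq\ 3s^{-\eta/2}C.\qedhere
\]
\end{proof}

\subsection{The leading constant}

For small $d$, a single congruence class in $D_d$ takes care of almost all the remaining boxes. The same kind of class was used for constant weight codes by Graham and Sloane \cite{GS}.

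\begin{theorem}\label{asymptotic}
Fix $0<\varepsilon<1/2$. As $s\to\infty$, uniformly for $2\leq d\leq s^{1/2-\varepsilon}$,
\[
\alpha(d,s)=\bigl(1+O(s^{-\varepsilon/4})\bigr)\,C(d,s).
\]
In particular, $\alpha(d,s)\sim s^{d-1}/d!$ for each fixed $d$.
\end{theorem}

\begin{proof}
The lower bound is Corollary \ref{lines}. For the upper bound, let $s$ be large, put $t=\lfloor s^{\varepsilon/2}\rfloor$, and take $H_0$ from Lemma \ref{thick} with $\lambda=1$ and $\eta=\varepsilon/2$. For $g\in D_{d-1}$ and tight $a$, let
\[
X(g,a)=\{j\in Z(g): g+e_j\notin P(a)\}.
\]
If $P(a)$ contains a box of defect at most $t$, then $|X(g,a)|\leq t$ for some $g$. Indeed, we obtain such a $g$ by choosing one element from every block except one of largest size.

Fix $g$, and let $X(g)$ be the union of all the sets $X(g,a)$ that have size at most $t$. We claim that $|X(g)|\leq(d-1)t(t+1)$. Fix $O\subseteq Z(g)$ with $|O|=t+1$. If $|X(g,a)|\leq t$, then $m=g+e_o\in P(a)$ for some $o\in O$, and $X(g,a)\subseteq Z(m)$. By the last statement of Lemma \ref{exchange}, an index $j\in Z(m)$ lies in $X(g,a)$ if and only if
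\[
h(g+e_o+e_j-e_i)-h(g+e_j)<a_o-a_i\qquad\text{for some }i\in\supp(g).
\]
As a function of $j$, the left side depends only on the pair $(o,i)$, and there are at most $(t+1)(d-1)$ pairs. Thus $X(g,a)$ is a union of sublevel sets of these functions, each of size at most $t$. The sublevel sets of one function form a chain, so each function contributes at most $t$ elements to $X(g)$. This proves the claim.

Put $Y(g)=\supp(g)\cup X(g)$, so that $|Y(g)|\leq d(t+1)^2<s$. Choose $c\in\Z/s\Z$ uniformly, and let
\[
H_c'=\Bigl\{m\in D_d:\ \sum_i i\,m_i\equiv c\pmod s\Bigr\}.
\]
Its expected size is $|D_d|/s=C$. For each $g$ there is exactly one $j\in[s]$ with $g+e_j\in H_c'$, and this $j$ is uniformly distributed. Whenever $j\in Y(g)$, we adjoin one element $g+e_{j'}$ with $j'\notin Y(g)$. By \eqref{counts}, the expected number of adjoined elements is at most
\[
dC\cdot\frac{d(t+1)^2}{s}\leq4s^{-\varepsilon}C.
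\]
The enlarged set meets $P(a)$ whenever $|X(g,a)|\leq t$ for some $g$. Its union with $H_0$ therefore satisfies the hypothesis of Corollary \ref{hitting}.
\end{proof}

\subsection{The linear range}

When $d$ is comparable to $s$, the index $j$ above often falls in $\supp(g)$, and repairing the failures one at a time is too expensive. Instead we divide $[s]$ into intervals and pass the failures in each interval on to the next. This adapts Pikhurko's recursive construction of Tur\'an systems \cite{P}, which in turn draws on the covering codes of Lenz, Rashtchian, Siegel, and Yaakobi \cite{LRSY}. The additional difficulty here is that a box may put the extensions we want into its small blocks. The next lemma deals with this inside one interval.

\begin{lemma}\label{interval}
Let $\gamma=44/\delta$. For large $n$ there are random sets $S,E\subseteq\N^n$ with the following properties.
\begin{enumerate}
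\item[(i)] $\Pr(v\in S)=\gamma/n$ for every $v$.
\item[(ii)] $\Pr(v\in E)\leq1/4$ whenever $|Z(v)|\geq\delta n/2$.
\item[(iii)] Let $v\in\N^n$, let $X\subseteq Z(v)$ with $|X|\leq\sqrt n$, and let $\rho:X\to\supp(v)$ be a map. Put $W=\{v\}\cup\{v+e_x-e_{\rho(x)}:x\in X\}$. If $W\cap E=\emptyset$, then $w+e_j\in S$ for some $w\in W$ and $j\in Z(v)\setminus X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ contain each vector independently with probability $\gamma/n$. Call $v$ \emph{poor} if fewer than $11$ indices $j\in Z(v)$ have $v+e_j\in S$. Call $v$ \emph{crowded} if, for some $X\neq\emptyset$ and $\rho$ as in (iii), the set $S$ contains at least $5|X|$ distinct vectors of the form
\begin{equation}\label{pairs}
v+e_x+e_y-e_{\rho(x)}\qquad(x,y\in X,\ x\neq y).
\end{equation}
Let $E$ be the set of vectors that are poor or crowded.

If $|Z(v)|\geq\delta n/2$, then $v$ is poor with probability at most $e^{-22/8}<1/8$ by Chernoff's bound. There are at most $n^{2r}$ pairs $(X,\rho)$ with $|X|=r\leq\sqrt n$. Each of them makes $v$ crowded with probability at most
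\[
\binom{r^2}{5r}\Bigl(\frac\gamma n\Bigr)^{5r}\leq\Bigl(\frac{r\gamma}{n}\Bigr)^{5r}\leq\Bigl(\frac{\gamma}{\sqrt n}\Bigr)^{5r}.
\]
So $v$ is crowded with probability at most $\sum_{r\geq1}(\gamma^5/\sqrt n)^r$, which is at most $1/8$ for large $n$. This proves (ii).

Suppose that $W\cap E=\emptyset$ but the conclusion of (iii) fails. Since $v$ is not poor, $X\neq\emptyset$. For $x\in X$, the vector $w=v+e_x-e_{\rho(x)}$ is not poor, and $Z(w)\subseteq(Z(v)\setminus\{x\})\cup\{\rho(x)\}$. Hence at least $10$ indices $y\in X\setminus\{x\}$ have $w+e_y\in S$. A vector of the form \eqref{pairs} determines the set $\{x,y\}$, so $S$ contains at least $5|X|$ such vectors. Then $v$ is crowded, a contradiction.
\end{proof}

\begin{theorem}\label{linear}
For every $\lambda>0$ there is a constant $c_\lambda$ such that $\alpha(d,s)\leq c_\lambda\,C(d,s)$ whenever $d\leq\lambda s$.
\end{theorem}

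\begin{proof}
By Theorem \ref{upper} and \eqref{counts}, we may assume that $s$ is large. Put $t=s^{1/5}$. By Corollary \ref{hitting} and Lemma \ref{thick}, it suffices to find a subset of $D_d$ of density $O(1/s)$ that meets every box of defect at most $t$.

Let $N=\lceil\frac12\log_2s\rceil$. Partition $[s]$ into intervals $I_1,\dots,I_{N+1}$, where $I_k$ has size $n_k=\lfloor s/2^{k+1}\rfloor$ for $k\leq N$. Then $|I_{N+1}|\geq s/2$ and $n_k\geq s/2^{k+2}\geq\sqrt s/8\geq t^2$. For $k\leq N$, take independent pairs $S_k,E_k\subseteq\N^{I_k}$ from Lemma \ref{interval}. Write $m^{(k)}$ for the restriction of $m\in D_d$ to $I_k$.

Let $H_1$ consist of the $m$ that have fewer than $\delta n_k/2$ zeros in $I_k$ for some $k\leq N$, or at most $t$ zeros in $I_{N+1}$. Its density is $o(1/s)$ by Lemma \ref{zeros}, applied to each $I_k$ with $k\leq N$ and to a subset of $I_{N+1}$ of size $\lfloor s/2\rfloor$. Let $H_2$ consist of the $m$ for which there is $k\in[N+1]$ such that
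\[
m^{(i)}\in E_i\ \text{ for all }i<k,\qquad\text{and either }k=N+1\text{ or }m^{(k)}\in S_k.
\]
For $m\notin H_1$, independence gives
\[
\Pr(m\in H_2)\leq\sum_{k=1}^N4^{1-k}\frac{\gamma}{n_k}+4^{-N}\leq\frac{16\gamma+1}{s}.
\]
So we can fix the sets $S_k$ and $E_k$ so that $H_1\cup H_2$ has density $O(1/s)$.

Now take a box of defect at most $t$, with blocks numbered so that $B_d$ has largest size. The \emph{level} of a block is the largest $k$ such that the block meets $I_k$. Suppose first that $B_d$ has level at most $N$, and let $m=\sum_le_{j_l}$ be any element of the box. Each zero of $m$ in $I_{N+1}$ lies in $B_l\setminus\{j_l\}$ for some $l<d$. There are at most $t$ such zeros, so $m\in H_1$.

Suppose instead that $B_d$ has level $N+1$. Call a choice of $j_l\in B_l$ for all $l$ \emph{normal} if each $j_l$ lies in the last interval that $B_l$ meets. The \emph{depth} of a choice with sum $m=\sum_le_{j_l}$ is the least $k\leq N$ with $m^{(k)}\notin E_k$, or $N+1$ if there is none. Take a normal choice of greatest depth $k$. If $k=N+1$, then $m\in H_2$.

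Otherwise put $v=m^{(k)}$, and let $X$ be the set of $x\in Z(v)\subseteq I_k$ that lie in a block of level $k$. For each $x\in X$, pick such a block $B_l$ and set $\rho(x)=j_l\in\supp(v)$. Since $B_d$ does not have level $k$, we have $|X|\leq t\leq\sqrt{n_k}$. Replacing $j_l$ by $x$ gives another normal choice, and changes $m$ only on $I_k$. By maximality of the depth, the set $W$ of Lemma \ref{interval}(iii) is disjoint from $E_k$. Hence $w+e_j\in S_k$ for some $w\in W$ and $j\in Z(v)\setminus X$.

The index $j\in I_k$ lies in some block, and that block has level greater than $k$ because $j\notin X$. Start from the normal choice that gives $w$, and change the element chosen in this block to $j$. We obtain an element of the box that agrees with $m$ on $I_1,\dots,I_{k-1}$ and restricts to $w+e_j$ on $I_k$. It lies in $H_2$.
\end{proof}

\begin{remark}
Theorem \ref{asymptotic} shows that the bound in Theorem \ref{lower} cannot be raised, for all $d$ and $s$, beyond $C(d,s)$ by any constant factor. We have not determined whether $\alpha(d,s)=O(C(d,s))$ holds with an absolute constant for all $d$ and $s$. The method of this section relies on the zeros of $m$, which become scarce as $d/s$ grows. The leading constant for fixed $s$ also remains open. For convex triangles, our bounds place $\alpha(d,3)/d^2$ asymptotically between $1/24$ and $1/2$.
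\end{remark}

\end{document}
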